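# A Covariant Normal Form for the Background Field Vertex Functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a canonical transformation that reduces the whole renormalized vertex functional of Yang-Mills theory, in any background $R_\xi$ gauge, to the gauge-invariant background effective action plus the classical BRST source terms. It is covariant under background gauge transformations, is built from one-particle irreducible amplitudes alone, and covers all orders in the BRST partners of the backgrounds. Its generator comes from a partial Legendre transform that lets the background depend on the mean field while preserving the Slavnov-Taylor identity. We also show that the differential equations previously proposed for the background dependence have no solution at one loop, and we find the flat system that replaces them. As an application, we integrate the background-quantum identities for all gluon vertices at once.

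*Introduction.* The background field method [1] assigns two effective actions to a gauge theory. One is the gauge-invariant functional $\Gamma_{\rm inv}$ of a single field. The other is the vertex functional $\Gamma$, which depends separately on the gauge field $A$ and the background $\hat A$, as well as on ghosts and antifields. Once $\hat A$ is given a BRST partner $\Omega$ [2,3], the two are tied together by an extended Slavnov-Taylor (ST) identity, whose expansion in the fields yields the background-quantum identities [4].

Binosi and Quadri gave this identity a Hamiltonian reading [5–7]. At $\Omega=0$, a variation of $\hat A$ acts on $\Gamma$ as an infinitesimal canonical transformation generated by $\delta\Gamma/\delta\Omega$. In [7] they wrote the finite transformation as a Lie series in $\hat A$, which relates $\Gamma$ to its value at $\hat A=0$. This construction leaves out the $\Omega$-dependent amplitudes and is not covariant under background gauge transformations. Moreover, its endpoint is still an unknown solution of a nonlinear ST identity.

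More is known about counterterms. Anselmi [8] and Barvinsky *et al.* [9] proved that the renormalized *action* is a canonical transform of a gauge-invariant functional plus the classical source terms. Anselmi also integrated the equations of gauge dependence. In [9] the transformation is covariant, and its existence follows by induction from a cohomological argument for local functionals. In other settings, Taslimi Tehrani and Zahn built a connection over the space of backgrounds that is flat on the BRST cohomology [10], and the background has been removed up to exact terms from the zero-mode actions of topological theories [11].

In this letter we obtain the normal form for $\Gamma$ itself, including its finite non-local part, and we give the transformation explicitly. The idea is to move the background towards the mean field instead of towards zero. This seems incompatible with the ST identity, because the bracket then acts on the background too. We show that a partial Legendre transform compensates for this exactly. To our knowledge, this step and the resulting formula for $\Gamma$ are new.

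*Background fields and background ghosts.* We work with Euclidean SU(N) Yang-Mills theory, with $S_{\rm YM}=\frac1{4g^2}\int F^2$, $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$. The fields, antifields and BRST variations are

$$\phi^i=(A,c),\qquad K_i=(A^*,K_c),\qquad R^i(\phi)=\big(Dc,-\tfrac12[c,c]\big).$$

The index $i$ includes the space-time point, $\epsilon_i$ is the parity of $\phi^i$, and $K_c=-c^*$ in the conventions of [7]. Field subscripts on functionals denote left derivatives. For even $Y$ and odd $X$, the Batalin-Vilkovisky bracket [12] is

$$\{Y,F\}=Y_{K_i}F_{\phi^i}+Y_{\phi^i}F_{K_i},\qquad \{X,F\}=(-1)^{\epsilon_i}\big(X_{\phi^i}F_{K_i}-X_{K_i}F_{\phi^i}\big)=-\{F,X\}.$$

As in [8], we give the ghost a background too, $\hat\phi^i=(\hat A,\hat c)$. We give both backgrounds independent partners $\Omega^i=(\Omega_\mu,\theta)$, of ghost numbers 1 and 2, as in the Weil model of equivariant cohomology. Define

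$$q^i=\phi^i-\hat\phi^i=(Q,c-\hat c),\qquad \sigma^i=\Omega^i-R^i(\hat\phi)=(\sigma_\mu,\sigma_c),\qquad \omega=\Omega^i\frac{\delta}{\delta\hat\phi^i}.$$

The BRST differential is $s+s'$, where $s=R^i\,\delta/\delta\phi^i$. The operator $s'$ acts as $\omega$ on the backgrounds, and on the antighost and the multiplier as

$$s'\bar c=b-[\hat c,\bar c],\qquad s'b=[\sigma_c,\bar c]-[\hat c,b].$$

The second rule is what $s'^2\bar c=0$ requires. The action is

$$S=S_{\rm YM}+K_iR^i+(s+s')\,\Xi,\qquad \Xi=\int\bar c\cdot\big(\hat D_\mu Q_\mu-\tfrac\xi2 b\big),\qquad\xi\ge0.$$

Using $(s+s')\hat D_\mu Q_\mu=\hat D_\mu D_\mu(c-\hat c)-D_\mu\sigma_\mu-[\hat c,\hat D_\mu Q_\mu]$, one finds

$$(s+s')\Xi=\int\Big(b\cdot\hat D_\mu Q_\mu-\tfrac\xi2b^2-\bar c\cdot\hat D_\mu D_\mu(c-\hat c)+\bar c\cdot D_\mu\sigma_\mu+\tfrac\xi2\,\bar c\cdot[\sigma_c,\bar c]\Big).\tag{1}$$

The commutators with $\hat c$ cancel, since they amount to a color rotation of $\Xi$. At $\hat c=\theta=0$ this is the usual background $R_\xi$ gauge.

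In dimensional regularization the symmetries of $S$ carry over to the one-particle irreducible (1-PI) functional $\Gamma_{\rm tot}$ [13]. Since $s'\bar c$ and $s'b$ are linear in the quantum fields,

$$s'\Gamma_{\rm tot}+\tfrac12\{\Gamma_{\rm tot},\Gamma_{\rm tot}\}=0.$$

Now $s\Xi=\int\hat D\bar c\cdot Dc$ is a shift of $A^*$, and $s'\Xi$ is at most quadratic in the quantum fields. The equations of motion of $b$ and $\bar c$ therefore give

$$\Gamma_{\rm tot}=\Gamma\big|_{A^*\to A^*+\hat D\bar c}+s'\Xi,$$

where $\Gamma(\phi,K;\hat\phi,\Omega)=S_{\rm YM}+K_iR^i+O(\hbar)$ is the reduced functional. The term $s'(\hat D\bar c)\cdot\Gamma_{A^*}$ in $s'\Gamma_{\rm tot}$ cancels against the contribution of $\delta(s'\Xi)/\delta A=-s'(\hat D\bar c)$ to the bracket. This leaves

$$\Omega^i\Gamma_{\hat\phi^i}+\Gamma_{K_i}\Gamma_{\phi^i}=0.\tag{2}$$

The functional $\Gamma$ is also invariant under background gauge transformations, which treat $A$ and $\hat A$ as connections and rotate all other variables in the adjoint representation.

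The background ghost supplies a boundary condition for (2). The difference $K_iR^i(A,c)-K_iR^i(A,c-\hat c)$ is at most linear in $q$, so it enters no 1-PI loop diagram. Together with (1), this shows that

$$\Gamma-K_iR^i(\phi)\quad\text{depends only on}\quad A,\ \hat A,\ K,\ c-\hat c,\ \sigma.\tag{3}$$

To first order in $\sigma_c$, (2) and (3) express the local antighost equation of [14,15]. The antifields have negative ghost number, while $c-\hat c$ and $\sigma$ have positive ghost number. Hence no antifield survives in (3) at $q=\sigma=0$, and

$$\Gamma\big(\phi,K;\phi,R(\phi)\big)=\Gamma_{\rm inv}[A]+K_iR^i(\phi)\equiv\bar\Gamma(\phi,K).\tag{4}$$

Here $\Gamma_{\rm inv}$ is the usual gauge-invariant background effective action, in the same gauge $\xi$.

These properties survive renormalization. At $\hat c=\theta=0$ it is known [2,3,9] that the theory is made finite by renormalizing $g$ and $\xi$ and replacing

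$$\Gamma\ \to\ \Gamma\big(\hat\phi+Zq,\,K/Z;\,\hat\phi,\Omega\big)+(1-1/Z_i)K_i\Omega^i,$$

with one constant $Z_i$ for the gluon and one for the ghost. We use the same formula at all $\hat c$ and $\theta$. It preserves (2), because

$$\Gamma_K\to\Gamma_K/Z+(1-1/Z)\Omega,\qquad \Gamma_\phi\to Z\Gamma_\phi,\qquad \Gamma_{\hat\phi}\to\Gamma_{\hat\phi}+(1-Z)\Gamma_\phi.$$

It preserves (3), because the terms $[Q,\hat c]$ and $[\hat c,c-\hat c]$ are unchanged, while $R(\hat\phi)$ and $\Omega$ combine into $(1-1/Z)\sigma$.

By (3), the only new amplitudes are those with $\sigma_c$ legs. The dimensions of $\sigma_c$, $A^*$ and $K_c$ are 0, 3 and 4, so only the two-point function $K_c\sigma_c$ is superficially divergent. It is never a subdiagram, since neither leg propagates. Write the relevant quadratic terms of $\Gamma$ as $A^*_\mu\partial_\mu(\alpha c+\beta\hat c)+\gamma K_c\theta$, with momentum-dependent coefficients. The $A^*\theta$ term of (2) gives $\beta+\alpha\gamma=0$. Both $\alpha=1+O(\hbar)$ and $\beta$ are combinations of the finite $A^*c$ and $A^*\Omega_\mu$ amplitudes, so $\gamma$ is finite too. From now on $\Gamma$ is renormalized.

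Unless stated otherwise, functionals are formal series in $\hbar$ and in the fields, with kernels at non-exceptional momenta. The operations below only join kernels into trees, so they introduce no loop integrals.

*Field-dependent backgrounds and canonical transformations.* Before the construction, let us see why the generator of [7] must be modified. Set $\hat c=\theta=0$. Equations (5) of that paper ask for new variables $\Phi$, equal to $\phi$ at $\hat A=0$, such that

$$\frac{\delta\Phi}{\delta\hat A}=\{\Phi,\Psi\},\qquad \Psi=\frac{\delta\Gamma}{\delta\Omega}\Big|_{\Omega=0}.\tag{5}$$

The need for an integrability check is noted in [6], where it is reported as settled for the gauge field in [5]. We find instead that the check fails at one loop.

Define kernels $G$ and $T$, depending on $A$ and $\hat A$, by

$$\Gamma\supset-A^*\cdot G\,\Omega+K_c\cdot T(\Omega,\Omega).$$

Since $\Psi=O(\hbar)$, the gauge field component of (5) at $c=K=0$ reads $\omega\Phi^{(1)}=G^{(1)}\Omega$ at one loop. This requires $\omega(G^{(1)}\Omega)=0$. But the one-loop $A^*\Omega\Omega$ term of (2), at $A=\hat A=0$, is

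$$\omega\big(G^{(1)}\Omega\big)_\mu=\partial_\mu T^{(1)}.\tag{6}$$

An identity of this type appears in Eq. (27) of [14].

A single diagram contributes to $T^{(1)}$. It is the triangle formed by the vertex $-\frac12K_c\cdot[c,c]$ and two vertices $\bar c\cdot[Q_\mu,\Omega_\mu]$. With $f^{abc}f^{bde}f^{cde'}=\frac N2f^{aee'}$, the kernel multiplying $\Omega^b_\mu(p)\Omega^c_\nu(p')$ in $T^{(1)a}$ is $-\frac N4f^{abc}I_{\mu\nu}(p,p')$, where

$$I_{\mu\nu}=\int\!\frac{d^4k}{(2\pi)^4}\,\frac{g^2(\delta_{\mu\nu}-k_\mu k_\nu/k^2)+\xi\,k_\mu k_\nu/k^2}{k^2\,(k+p)^2\,(k-p')^2}.$$

The integral converges when $p$, $p'$ and $p+p'$ are non-zero. Since $I_{\mu\nu}(p,p')=I_{\nu\mu}(p',p)$, the kernel is antisymmetric under exchange of the two anticommuting legs and does not cancel. Its trace $I_{\mu\mu}$ is $3g^2+\xi$ times the integral of a positive function. Hence (6) is non-zero, and (5) has no solution for any $\xi\ge0$. The Lie series of [7] solves only the projection of (5) on the ray from $0$ to $\hat A$, which is unobstructed.

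Our main result is the following. *There is a canonical transformation $(\phi,K)\mapsto(\Phi,\mathcal K)$, with $\Phi=(\mathcal A,\mathcal C)$, which depends on $\hat\phi$ and $\Omega$ as parameters and commutes with background gauge transformations, such that*

$$\Gamma(\phi,K;\hat\phi,\Omega)=\Gamma_{\rm inv}[\mathcal A]+\mathcal K_iR^i(\Phi)+H,\qquad H\big|_{\Omega^i=0}=0.\tag{7}$$

*The term $H$ is determined by the transformation, and satisfies*

$$\omega\Phi+\{H,\Phi\}=0,\qquad\omega\mathcal K+\{H,\mathcal K\}=0,\qquad \omega H+\tfrac12\{H,H\}=0.\tag{8}$$

*Both are given by (14), (16) and (17) below.*

The term $H$ is the analogue of the shift of the Hamiltonian under a time-dependent canonical transformation.

To prove this, we introduce auxiliary variables $\eta_i$ and $\Theta^i$, with the quantum numbers of $K_i$ and $\Omega^i$. For $0\le\lambda\le1$ define

$$\Gamma^\lambda(\phi,K;\hat\phi,\Omega)=\underset{\eta,\Theta}{\rm ext}\Big[\Gamma\big(\phi,\,K+\lambda\eta;\,\hat\phi+\lambda q,\,\Theta\big)-\eta_i\big(\Theta^i-(1-\lambda)\Omega^i\big)\Big],\tag{9}$$

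where ext denotes the stationary value. The straight path from $\hat A$ to $A$ is also used, for a linear problem, in Appendix B of [9].

Through Eq. (15), derivatives of $\Gamma$ without the superscript $\lambda$ are evaluated at the arguments shown in (9), at the stationary point. The stationarity conditions are

$$\Theta^i=(1-\lambda)\Omega^i+\lambda\Gamma_{K_i},\qquad \eta_i=-(-1)^{\epsilon_i}\Gamma_{\Omega^i}.\tag{10}$$

Both $\Gamma_K-R$ and $\Gamma_\Omega$ are $O(\hbar)$. Iteration starting from $\eta=0$ and $\Theta=(1-\lambda)\Omega+\lambda R$ therefore gives a unique solution.

At $\lambda=0$ we have $\Theta=\Omega$, so $\Gamma^0=\Gamma$. At $\lambda=1$ the background equals $\phi$. Differentiating (4) with respect to $K$ shows that $\Theta=R(\phi)$ solves the first of Eqs. (10) for any $\eta$. Thus

$$\Gamma^1=\Gamma_{\rm inv}+(K+\eta)_iR^i-\eta_iR^i=\bar\Gamma.$$

By stationarity, only the explicit dependence in (9) contributes to first derivatives:

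$$\Gamma^\lambda_K=\Gamma_K,\qquad\Gamma^\lambda_\phi=\Gamma_\phi+\lambda\Gamma_{\hat\phi},\qquad \Gamma^\lambda_{\hat\phi}=(1-\lambda)\Gamma_{\hat\phi},\qquad\Gamma^\lambda_\Omega=(1-\lambda)\Gamma_\Omega,\tag{11}$$

$$\partial_\lambda\Gamma^\lambda=q^i\Gamma_{\hat\phi^i}+\eta_i\big(\Gamma_{K_i}-\Omega^i\big).\tag{12}$$

Combining (10) and (11) gives

$$\Omega^i\Gamma^\lambda_{\hat\phi^i}+\Gamma^\lambda_{K_i}\Gamma^\lambda_{\phi^i}=\Theta^i\Gamma_{\hat\phi^i}+\Gamma_{K_i}\Gamma_{\phi^i}=0,\tag{13}$$

where the last step is (2) at the shifted arguments. So every $\Gamma^\lambda$ obeys the extended ST identity.

Next let $\mathcal S_\lambda=\omega+\{\Gamma^\lambda,\cdot\,\}$. Differentiating (13) with respect to $\Omega^i$ gives $\Gamma^\lambda_{\hat\phi^i}=(-1)^{\epsilon_i}\mathcal S_\lambda\Gamma^\lambda_{\Omega^i}$. By (11) we may divide by $1-\lambda$, so that $\Gamma_{\hat\phi^i}=(-1)^{\epsilon_i}\mathcal S_\lambda\Gamma_{\Omega^i}$. This extends to $\lambda=1$ by continuity. Also $\mathcal S_\lambda q^i=\Gamma_{K_i}-\Omega^i$. The odd functional

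$$X_\lambda=q^i\,\Gamma_{\Omega^i}\tag{14}$$

therefore satisfies

$$\mathcal S_\lambda X_\lambda=\big(\Gamma_{K_i}-\Omega^i\big)\Gamma_{\Omega^i}+q^i\Gamma_{\hat\phi^i}=\partial_\lambda\Gamma^\lambda.\tag{15}$$

The last equality follows from (10) and (12), after exchanging two factors of parity $\epsilon_i+1$.

It remains to integrate (15), by the standard method of Moser and Deprit [16]; see [8,17] for its use in the antifield formalism. Let $U_\lambda$ solve $\partial_\lambda U_\lambda=U_\lambda\{X_\lambda,\cdot\,\}$ with $U_0=1$. Then $U=U_1$ is

$$UF=\sum_{n\ge0}\ \int_{0<\lambda_1<\dots<\lambda_n<1}\!\!d^n\lambda\ \{X_{\lambda_1},\{\dots\{X_{\lambda_n},F\}\dots\}\}.\tag{16}$$

Since $X_\lambda=O(\hbar)$, at most $\ell$ brackets contribute at $\ell$ loops. The operator $\{X_\lambda,\cdot\,\}$ is an even derivation of both the product and the bracket. Hence $U$ is the substitution of new canonical variables $\Phi=U\phi$ and $\mathcal K=UK$, and it leaves $\hat\phi$ and $\Omega$ fixed.

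By (15),

$$\partial_\lambda\big(U_\lambda\Gamma^\lambda\big)=U_\lambda\big(\{X_\lambda,\Gamma^\lambda\}+\mathcal S_\lambda X_\lambda\big)=U_\lambda\,\omega X_\lambda.$$

Integrating from 0 to 1 gives $\Gamma=U\bar\Gamma+H$, where $H=H_1$ and

$$H_\lambda=-\int_0^\lambda d\lambda'\;U_{\lambda'}\,\omega X_{\lambda'}.\tag{17}$$

Every term of (17) contains a factor $\Omega^i$, so (7) follows.

For (8), we use $\omega\{X,F\}=\{\omega X,F\}+\{X,\omega F\}$ for odd $X$. It gives $\partial_\lambda(U_\lambda\omega U_\lambda^{-1})=-\{U_\lambda\omega X_\lambda,\cdot\,\}$, that is,

$$U_\lambda\,\omega\,U_\lambda^{-1}=\omega+\{H_\lambda,\cdot\,\}.\tag{18}$$

Applying this at $\lambda=1$ to $\Phi$ and $\mathcal K$ proves the first two of Eqs. (8). The third follows from $H_0=0$ and

$$\partial_\lambda\big(\omega H_\lambda+\tfrac12\{H_\lambda,H_\lambda\}\big)=U_\lambda\omega U_\lambda^{-1}\,\partial_\lambda H_\lambda=-U_\lambda\,\omega^2X_\lambda=0.$$

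Finally, $\hat\phi+\lambda q$ transforms like $\hat\phi$ under background gauge transformations. By uniqueness, the solution of (10) is covariant. Hence $X_\lambda$ is invariant and $U$ commutes with these transformations. This completes the proof.

The result is especially simple in the gluon sector. At $c=\hat c=\Omega^i=0$, Eqs. (10) give $\Theta=0$ and $X_\lambda=A^*G(1+\lambda G)^{-1}Q$. With the antifields also set to zero, we obtain

$$\Gamma[A,\hat A]=\Gamma_{\rm inv}\big[\mathcal A(A,\hat A)\big],\qquad \mathcal A=\hat A+Q(1),\tag{19}$$

where $Q(\lambda)$ solves

$$\frac{dQ}{d\lambda}=-G\,(1+\lambda G)^{-1}Q,\qquad G=G\big(\hat A+Q(\lambda),\,\hat A+\lambda Q(\lambda)\big),\qquad Q(0)=A-\hat A.\tag{20}$$

*Discussion.* Several remarks on (7) are in order.

First, it contains the result sought in [7]. At $\hat c=\Omega^i=0$, the map $U_{\hat A}U_{\hat A'}^{-1}$ carries $\Gamma$ from any background $\hat A'$ to any other background $\hat A$. These maps are covariant and compose without any dependence on a path.

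Differentiating (8) with respect to $\Omega_\mu$ gives the system that replaces (5):

$$\frac{\delta\Phi}{\delta\hat A}=\{\Phi,h\},\qquad h=\frac{\delta H}{\delta\Omega}\Big|_{\Omega=0}=\Psi-\{Y,\Gamma\},\qquad Y=\int_0^1\!d\lambda\;U_\lambda\frac{\delta X_\lambda}{\delta\Omega}\Big|_{\Omega=0}.$$

The expression for $h$ follows by repeating the derivation of (18) with $\delta/\delta\Omega$ in place of $\omega$, and applying the result to $U\bar\Gamma$. Thus an explicit exact term removes the curvature of $\Psi$ off shell, and not only in cohomology.

Second, (7) and (18) show that the linearized ST operator $\mathcal S=\omega+\{\Gamma,\cdot\,\}$ equals $U(\omega+\{\bar\Gamma,\cdot\,\})U^{-1}$. In particular,

$$\mathcal S\mathcal A=D(\mathcal A)\,\mathcal C,\qquad \mathcal S\mathcal C=-\tfrac12[\mathcal C,\mathcal C].$$

The quantum BRST transformations are therefore the classical ones, written in other variables. The dependence of $U$ on $\Omega$ cannot be avoided. Without it $\mathcal Sc$ would be at most linear in $\Omega$, whereas $\mathcal Sc=\Gamma_{K_c}$ contains $T\neq0$.

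Although $U$ is non-local, at each loop order it is polynomial in the 1-PI amplitudes, with no propagator inserted between them. Its construction needs only the Taylor expansion of $\Gamma$ in $q$. It therefore applies, exactly in $\hat A$, around any background for which the loop expansion exists, including those on bundles where $\hat A=0$ is unavailable.

Third, one can say exactly what (2) and (4) leave undetermined. With $\rho=q^i\delta/\delta\Omega^i$, the free data are $\Gamma_{\rm inv}$ and $X_0=\rho\Gamma$. To see this we use the usual doublet argument [18]. Let $\mathcal S_{\rm cl}$ be the tree-level ST operator and $\tau=\Omega-R(\phi)$. Since $\mathcal S_{\rm cl}q=-\tau$ and $\rho\tau=q$, the operator $\mathcal N=-(\rho\mathcal S_{\rm cl}+\mathcal S_{\rm cl}\rho)$ counts $q$ and $\tau$ at fixed $\phi$ and $K$. It commutes with $\rho$ and $\mathcal S_{\rm cl}$.

Choose any gauge-invariant $\Gamma_{\rm inv}=S_{\rm YM}+O(\hbar)$. Choose any $X_0=O(\hbar)$ of ghost number $-1$ that satisfies $\rho X_0=0$ and vanishes at $q=\tau=0$. At $n$ loops, (2) reads

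$$\mathcal S_{\rm cl}\Gamma^{(n)}=-B_n,\qquad B_n=\sum_{0<k<n}\Gamma^{(k)}_{K_i}\Gamma^{(n-k)}_{\phi^i}.$$

Given the lower orders, $B_n$ is $\mathcal S_{\rm cl}$-closed by the Jacobi identity, and it vanishes at $q=\tau=0$ by (4). Hence

$$\Gamma^{(n)}=\Gamma^{(n)}_{\rm inv}+\mathcal N^{-1}\big(\rho B_n-\mathcal S_{\rm cl}X_0^{(n)}\big)$$

solves (2), (4) and $\rho\Gamma=X_0$ at this order. The solution is unique, because the difference of two solutions is annihilated by $\mathcal N$ and vanishes at $q=\tau=0$. So these two functionals determine all of $\Gamma$ and $U$, and (2) and (4) place no further restriction on them.

Fourth, the loop expansion was used in the construction only to solve (10) and to integrate the flow. Suppose instead that the fields lie in Hilbert spaces and the antifields in their duals. Let $\Gamma$ satisfy (2) and (4), be smooth in $A$ and $\hat A$, and be a formal series with bounded multilinear coefficients in the variables of non-zero ghost number. Extend $G$ to the ghost components by $\Gamma\supset-K_iG^i{}_j\Omega^j$, and assume $\|G\|\le\kappa<1$ for all $A$ and $\hat A$.

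When the variables of non-zero ghost number vanish, the Jacobian of (10) consists of $1+\lambda G$ and its transpose. It is invertible, so (10) has a unique formal solution. The right-hand side of (20) is bounded by $\kappa\|Q\|/(1-\lambda\kappa)$, so the flow exists on $[0,1]$ in both directions, and $\|Q(\lambda)\|\le\|Q(0)\|/(1-\lambda\kappa)$. The higher coefficients of the flow obey linear inhomogeneous equations, so they also exist on $[0,1]$. Equations (7) and (8) then hold with no expansion in $\hbar$, $A$ or $\hat A$. The map $A\mapsto\mathcal A$ is a global diffeomorphism, and

$$\|\mathcal A-A\|\le\frac{\kappa}{1-\kappa}\,\|A-\hat A\|.$$

This statement is conditional. We do not prove its hypotheses for non-perturbative Yang-Mills theory, where Gribov copies must be dealt with.

We close with two applications. The first concerns the background-quantum identities. Equations (19) and (20) express every quantum or mixed gluon vertex through $\Gamma_{\rm inv}$ and $G$. Let $G_0=G(\hat A,\hat A)$ and $P_\lambda=(1+\lambda G_0)^{-1}$, and let $G_A[v]$ and $G_{\hat A}[v]$ be the derivatives of $G$ in the direction $v$ at $A=\hat A$. Writing (20) as $dQ=-G\,d(\lambda Q)$ and iterating once, we find, with $Q=A-\hat A$,

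$$\mathcal A=\hat A+P_1Q-P_1\int_0^1\!d\lambda\,\big(G_A[P_\lambda Q]+\lambda\,G_{\hat A}[P_\lambda Q]\big)P_\lambda^2\,Q+O(Q^3).$$

At $\hat A=0$, the linear term reproduces the known relation $\Gamma_{\rm inv}''=(1+G_0)^T\,\Gamma_{AA}\,(1+G_0)$ [4]. The quadratic term gives the vertex with three quantum gluons, and further iterations give all the others.

The second concerns the quantum equations of motion. The map $A\mapsto\mathcal A$ is invertible at every fixed $\hat A$, whether or not $\hat A$ is on shell. By (19), the stationary points of the reduced functional $\Gamma[\,\cdot\,,\hat A]$ correspond one-to-one to those of $\Gamma_{\rm inv}$, with equal values and congruent Hessians. Equation (19) is in this sense an off-shell form of the background equivalence theorem [19].

In conclusion, to all orders in the loop expansion and for every $\xi\geq0$, the Yang-Mills vertex functional is the gauge-invariant background effective action with undeformed BRST sources, seen through the explicit covariant change of variables (16).
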